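\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\tc}{{\rm tc}}
\newcommand{\SNPR}{\mathrm{SNPR}}

\title{A short proof of the agreement digraph bounds on the SNPR distance between two tree-child networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agreement forests express the rooted subtree prune and regraft distance between two phylogenetic trees as a static optimisation problem. Kelk, Linz, and Semple generalised them to agreement digraphs, and showed that an associated minimum cut size determines the weighted subnet prune and regraft distance between two tree-child networks up to a factor of two. In this paper, we give a short and self-contained proof of their theorem. It starts from a formula for the cut size that involves only numbers of vertices and edges. The proof also gives a slightly stronger lower bound, which holds even if the intermediate networks are not required to be tree-child.
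\end{abstract}

\section{Introduction}

A standard way to compare two phylogenetic trees is to count the rearrangements that turn one into the other. For the rooted subtree prune and regraft (rSPR) operation, this number can be read off a maximum agreement forest, an idea that goes back to Hein et al.~\cite{hein96} and was given its exact form by Bordewich and Semple~\cite{bordewich05}. One can therefore reason about the distance without looking at any intermediate tree.

The subnet prune and regraft (SNPR) operation of Bordewich et al.~\cite{bordewich17} carries rSPR over to phylogenetic networks. Klawitter and Linz~\cite{klawitter19b} characterised the SNPR distance between a tree and a network by agreement forests, and Klawitter~\cite{klawitter19} bounded the distance between two arbitrary networks within a factor of six by agreement graphs. For two tree-child networks~\cite{cardona09} $\cN$ and $\cN'$, Kelk, Linz, and Semple~\cite{kelk25} considered a weighted distance $d_\tc(\cN,\cN')$, in which all intermediate networks are tree-child. They compared it with the minimum total cut size $m_\tc(\cN,\cN')$ of an agreement tree-child digraph, and proved the following.

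\begin{theorem}[{\cite[Theorem 1]{kelk25}}]\label{t:main}
For any two binary tree-child networks $\cN$ and $\cN'$ on $X$,
$$\tfrac12\, m_\tc(\cN,\cN')\le d_\tc(\cN,\cN')\le m_\tc(\cN,\cN').$$
\end{theorem}

Cut sizes are defined through auxiliary subgraphs called extensions. The proof in~\cite{kelk25}, which is the only one we know of, updates these extensions after every operation. For the lower bound, it first reorders the sequence of operations, and then distinguishes five ways of changing the digraph and more than a dozen ways of changing the extensions. Our proof replaces this work with three observations.
\begin{enumerate}[(1)]
\item The cut size of a digraph $\cD$ in $\cN$ is $\chi(\cD)-\chi(\cN)$, where $\chi$ counts vertices minus edges. Once this is known, extensions are no longer needed.
\item A network that displays a tree-child digraph, and has no more reticulations than that digraph, is automatically tree-child. The upper bound then follows by attaching the sources of the digraph from the top down.
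\item Removing an edge from a tree-child digraph, and restoring the tree-child property, increases $\chi$ by at most two. The lower bound then follows by reading the sequence from the end that has fewer reticulations. No reordering is required.
\end{enumerate}
We obtain a little more than Theorem~\ref{t:main}. Let $r(\cN)$ be the number of reticulations of $\cN$, and let $d(\cN,\cN')$ be the weighted distance when arbitrary intermediate networks are allowed.

\begin{theorem}\label{t:strong}
For any two binary tree-child networks $\cN$ and $\cN'$ on $X$,
$$\tfrac12\big(m_\tc(\cN,\cN')+|r(\cN)-r(\cN')|\big)\le d(\cN,\cN')\le d_\tc(\cN,\cN')\le m_\tc(\cN,\cN').$$
\end{theorem}

The outline of both inductions is inherited from earlier work. Cutting a common substructure along a sequence, and conversely joining it up one operation at a time, is the classical scheme for trees~\cite{bordewich05}. From~\cite{kelk25} we take the fact that extensions are spanning, and the plan of first deleting surplus reticulation edges and then adding one edge at a time to the digraph. Lemma~\ref{l:cut} below is a condensed form of their five modifications of the digraph. Growing a common part of two networks in order of ancestry is also used by Janssen et al.~\cite{janssen18}. No result of~\cite{kelk25} is assumed.

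Sections~\ref{sec:prelim} and~\ref{sec:digraphs} contain the definitions, and Section~\ref{sec:prop} establishes three properties of phylogenetic digraphs. The measures $d_\tc$ and $m_\tc$ are defined in Section~\ref{sec:measures}. In Section~\ref{sec:bound}, we prove the two theorems and check that their constants cannot be improved. Section~\ref{sec:conclusion} records some consequences.

\section{Preliminaries}\label{sec:prelim}

We fix a non-empty finite set $X$ of {\it leaves} and a {\it root} $\rho\notin X$.

\medskip\noindent{\bf Graphs.} A {\it graph} is a finite directed acyclic graph, possibly disconnected and possibly with parallel edges, that contains the {\it labelled} vertices $X\cup\{\rho\}$. Subgraphs must contain the labelled vertices, and isomorphisms must fix them. In all our graphs, $\rho$ has in-degree zero and no vertex has in-degree more than two.

A vertex has {\it type} $(i,j)$ if its in-degree is $i$ and its out-degree is $j$. A {\it reticulation} is a vertex of in-degree two, and a {\it source} is a vertex other than $\rho$ of in-degree zero. An edge is a {\it tree edge} if its head has in-degree one, and a {\it reticulation edge} otherwise. A vertex $u$ is an {\it ancestor} of $v$ if there is a directed path of positive length from $u$ to $v$. An edge is {\it below} $v$ if it lies on a directed path that starts at $v$.

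Let $r(G)$ and $s(G)$ be the numbers of reticulations and sources of a graph $G$, and set $\chi(G)=|V_G|-|E_G|$. Counting edges by their heads gives
\begin{equation}\label{eq:chi}
\chi(G)=1+s(G)-r(G).
\end{equation}

\noindent{\bf Phylogenetic networks.} A {\it (binary) phylogenetic network on $X$} is a graph in which $\rho$ has type $(0,1)$, the leaves have type $(1,0)$, and every unlabelled vertex has type $(1,2)$ or $(2,1)$. Its vertices of type $(1,2)$ are {\it tree vertices}. A network without reticulations is a {\it phylogenetic tree}.

\medskip\noindent{\bf Tree-child graphs.} A graph is {\it tree-child} if every vertex, apart from the leaves and an isolated root, is the tail of a tree edge. A tree edge remains a tree edge when other edges are deleted. In particular, deleting a reticulation edge from a tree-child graph leaves a tree-child graph.

\section{Phylogenetic digraphs and their extensions}\label{sec:digraphs}

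The notions in this section are those of~\cite{kelk25}, except that we regard a phylogenetic digraph as one graph rather than as the collection of its components.

\medskip\noindent{\bf Phylogenetic digraphs.} A {\it phylogenetic digraph} is a graph in which $\rho$ has type $(0,0)$ or $(0,1)$, every leaf has type $(0,0)$ or $(1,0)$, and every unlabelled vertex has type $(0,2)$, $(1,2)$, or $(2,1)$. If it is also tree-child, it is a {\it tree-child digraph}.

A graph $G$ {\it displays} a graph $H$ if some subgraph $\cM$ of $G$, called an {\it embedding} of $H$, is isomorphic to a subdivision of $H$. This relation is transitive. We identify the vertices of $H$ with their images in $\cM$, call the other vertices of $\cM$ {\it subdividing}, and write $\cM_g$ for the directed path that represents an edge $g$ of $H$.

A phylogenetic digraph has no unlabelled vertex of type $(0,1)$, $(1,0)$, $(0,0)$, or $(1,1)$. Hence a vertex of type $(1,1)$ in $G$ is either outside an embedding of such a digraph or subdividing in it. This gives the following observation.
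\begin{quote}
$(\ast)$ An embedding of a phylogenetic digraph in $G$ carries over, in the obvious way, when we add an edge to $G$, subdivide an edge of $G$, or suppress a vertex of type $(1,1)$ in $G$.
\end{quote}

\noindent{\bf Extensions.} Let $\cM$ be an embedding of a phylogenetic digraph $\cD$ in a network $\cN$. Start with $\cR=\cM$. For as long as possible, add to $\cR$ a vertex $u\notin\cR$ together with an edge $(u,v)$ of $\cN$, where $v\in\cR$ and either
\begin{enumerate}[(E1)]
\item $v$ has in-degree zero in $\cR$, or
\item $v$ is a reticulation of $\cN$ and has type $(1,1)$ in $\cR$.
\end{enumerate}
The final graph $\cR$ is an {\it extension} of $\cD$ in $\cN$, and $|E_\cN-E_\cR|$ is the {\it cut size} of $\cD$ in $\cN$.

\section{Properties of phylogenetic digraphs}\label{sec:prop}

We begin by computing the cut size. The formula shows in particular that it depends on neither the embedding nor the extension.

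\begin{proposition}\label{p:formula}
If a network $\cN$ displays a phylogenetic digraph $\cD$, then the cut size of $\cD$ in $\cN$ is
$$\chi(\cD)-\chi(\cN)=r(\cN)-r(\cD)+s(\cD).$$
\end{proposition}

\begin{proof}
Let $\cR$ be an extension. Subdividing an edge adds one vertex and one edge, and so does each application of (E1) or (E2). Hence $\chi(\cR)=\chi(\cD)$. Also, every unlabelled vertex of $\cR$ has a child in $\cR$, joined to it by an edge of $\cR$.

Suppose that $\cR$ misses a vertex of $\cN$. Then it misses an unlabelled vertex $u$ that has a child $v\in\cR$. Either $v$ has in-degree zero in $\cR$, or $v$ is a reticulation of $\cN$ of type $(1,1)$ in $\cR$. So $(u,v)$ can be added, a contradiction. Thus $V_\cR=V_\cN$, and $|E_\cN-E_\cR|=\chi(\cR)-\chi(\cN)$. Now apply~\eqref{eq:chi}.
\end{proof}

The next two lemmas describe how to cut a tree-child digraph.

\begin{lemma}\label{l:tidy}
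Let $G$ be a tree-child subgraph of a phylogenetic digraph. Repeatedly deleting unlabelled vertices of type $(0,1)$ and suppressing vertices of type $(1,1)$ turns $G$ into a tree-child digraph $\cD$ such that $G$ displays $\cD$ and $\chi(\cD)=\chi(G)$.
\end{lemma}

\begin{proof}
The only edge out of the removed vertex $v$ is a tree edge $(v,z)$. If $v$ is deleted, then no other vertex has $v$ or $z$ as a child. If $v$ is suppressed, then its parent acquires a tree edge to $z$. So each step yields a tree-child graph that is displayed by the previous one and has the same value of $\chi$. No degree increases and every unlabelled vertex keeps a child, so the process ends with a phylogenetic digraph.
\end{proof}

\begin{lemma}\label{l:cut}
Let $g$ be an edge of a tree-child digraph $\cD$. Then $\cD-g$ displays a tree-child digraph $\cD'$ with $\chi(\cD')\le\chi(\cD)+2$.
\end{lemma}

\begin{proof}
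By Lemma~\ref{l:tidy}, it suffices to find a tree-child subgraph $G$ of $\cD-g$ with $\chi(G)\le\chi(\cD)+2$. Let $p$ be the tail of $g$. Every vertex other than $p$ keeps its outgoing tree edges in $\cD-g$, and still keeps them if we go on to delete reticulation edges.

If $\cD-g$ is tree-child, take $G=\cD-g$. Otherwise, $p\ne\rho$ and $p$ is not the tail of a tree edge of $\cD-g$. If $p$ is a reticulation, delete the two edges into $p$ and then the isolated vertex $p$. If not, then $p$ has one remaining edge $(p,z)$, and $z$ is a reticulation of $\cD-g$. Delete the other edge into $z$, so that $(p,z)$ becomes a tree edge. Counting $g$, we have deleted either three edges and one vertex, or two edges. In both cases the resulting graph $G$ is tree-child and $\chi(G)=\chi(\cD)+2$.
\end{proof}

\section{Two measures of dissimilarity}\label{sec:measures}

Let $\cN$ and $\cN'$ be tree-child networks on $X$. An {\it agreement tree-child digraph} for $\cN$ and $\cN'$ is a tree-child digraph that both of them display. The edgeless graph on $X\cup\{\rho\}$ is one example. The measure $m_\tc(\cN,\cN')$ is the minimum, over all such digraphs $\cD$, of the sum of the cut sizes of $\cD$ in $\cN$ and $\cN'$. By Proposition~\ref{p:formula},
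\begin{equation}\label{eq:m}
m_\tc(\cN,\cN')=\min_\cD\big(2\chi(\cD)-\chi(\cN)-\chi(\cN')\big).
\end{equation}

There are three kinds of SNPR operation on an edge $e=(u,v)$ of a network~\cite{bordewich17}.
\begin{description}
\item[$\SNPR^\pm$] For a tree vertex $u$: delete $e$, suppress $u$, subdivide an edge that is not below $v$ with a vertex $u'$, and add $(u',v)$.
\item[$\SNPR^-$] For a tree vertex $u$ and a reticulation $v$: delete $e$ and suppress both ends.
\item[$\SNPR^+$] Subdivide $e$ with a vertex $v'$, subdivide an edge that is not below $v'$ with a vertex $u'$, and add $(u',v')$.
\end{description}
An $\SNPR^\pm$ can be undone by an $\SNPR^\pm$, and the other two kinds undo each other~\cite[Proposition 3.1]{bordewich17}. An {\it SNPR sequence} $\sigma$ is a sequence of networks, each obtained from its predecessor by one operation. If it uses $t^\pm$, $t^-$, and $t^+$ operations of the three kinds, then its {\it weight} is
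$$w(\sigma)=2t^\pm+t^-+t^+.$$
Reversing a sequence preserves its weight. We write $d(\cN,\cN')$ for the minimum weight of an SNPR sequence from $\cN$ to $\cN'$, and $d_\tc(\cN,\cN')$ for the minimum weight of such a sequence in which every network is tree-child.

In~\cite{kelk25}, an $\SNPR^\pm$ is assumed never to delete a reticulation edge. Our proof works with or without this convention: the lower bound covers all sequences, and the sequences built for the upper bound respect it.

\section{Bounding the tree-child SNPR distance}\label{sec:bound}

We start with the upper bound. Call a network $\cN$ a {\it completion} of a tree-child digraph $\cD$ if $\cN$ displays $\cD$ and $r(\cN)=r(\cD)$.

\begin{lemma}\label{l:completion}
Let $\cN$ be a completion of a tree-child digraph $\cD$, and let $\cM$ be an embedding of $\cD$ in $\cN$. Then the following hold.
\begin{enumerate}[{\rm (i)}]
\item Every edge incident with a reticulation of $\cN$ is in $\cM$.
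\item If an edge of $\cN$ is not in $\cM$ but its head is, then its head is a source of $\cD$.
\item $\cN$ is tree-child.
\end{enumerate}
\end{lemma}

\begin{proof}
Every reticulation of $\cD$ is a reticulation of $\cN$, and the two graphs have equally many. So they have the same reticulations, which gives (i). By (i), the head in (ii) has in-degree one in $\cN$, and hence in-degree zero in $\cM$. This gives (ii).

For (iii), suppose that all children of a non-leaf vertex $v$ of $\cN$ are reticulations. By (i), all edges out of $v$ are in $\cM$, and $v$ is the root or has in-degree two or out-degree two in $\cM$. So $v$ is a vertex of $\cD$, and it has the same children in $\cD$ as in $\cN$. This is impossible because $\cD$ is tree-child.
\end{proof}

\begin{lemma}\label{l:attach}
If $\cN$ and $\cN'$ are completions of a tree-child digraph $\cD$, then $d_\tc(\cN,\cN')\le 2s(\cD)$.
\end{lemma}

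\begin{proof}
Let $\cM$ and $\cM'$ be embeddings of $\cD$ in $\cN$ and $\cN'$. We use induction on $s(\cD)$. If $s(\cD)=0$, then applying Lemma~\ref{l:completion}(ii) from the leaves upwards gives $\cM=\cN$ and $\cM'=\cN'$. As networks have no vertex of type $(1,1)$, both are isomorphic to $\cD$.

Now let $s(\cD)>0$, and choose a source $v$ of $\cD$ such that no source of $\cD$ is an ancestor of $v$ in $\cN'$. Walk upwards from $v$ in $\cN'$ until another vertex $a$ of $\cM'$ is first reached, and let $P$ be the resulting path from $a$ to $v$. No edge of $P$ is in $\cM'$. Since the unlabelled vertices of $\cD$ have all their outgoing edges in $\cM'$, either $a$ is a subdividing vertex on some path $\cM'_g$, or $a=\rho$ and $\rho$ is isolated in $\cD$. Obtain $\cD^+$ from $\cD$ by subdividing $g$ with $a$ in the first case and, in both cases, adding the edge $(a,v)$. Then $\cM'\cup P$ is an embedding of $\cD^+$. The new edges into $a$ and $v$ are tree edges, so $\cD^+$ is a tree-child digraph. Moreover, $r(\cD^+)=r(\cD)$ and $s(\cD^+)=s(\cD)-1$.

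It suffices to show that at most one $\SNPR^\pm$ turns $\cN$ into a network $\cN''$ that displays $\cD^+$. Indeed, $\cN''$ and $\cN'$ are then completions of $\cD^+$. So $\cN''$ is tree-child by Lemma~\ref{l:completion}(iii), and $d_\tc(\cN'',\cN')\le 2s(\cD)-2$ by induction.

Let $f$ be the edge of $\cN$ out of $\rho$ if $a=\rho$, and any edge of $\cM_g$ otherwise. We claim that $f$ is not below $v$ in $\cN$. This is clear if $a=\rho$. Otherwise, suppose that a directed path of $\cN$ starts at $v$ and ends with $f$, and follow it backwards from $f$. By Lemma~\ref{l:completion}(ii), we stay in $\cM$ until we meet a source $v^*$ of $\cD$, possibly $v$ itself. Thus $g$ is below $v^*$ in $\cD$. In $\cN'$, it follows that $v^*$ is an ancestor of $a$ and hence of $v$, contrary to the choice of $v$. This proves the claim.

Let $e=(u,v)$ be an edge of $\cN$ into $v$. As $e\notin\cM$, neither end of $e$ is a reticulation, by Lemma~\ref{l:completion}(i). If $u=\rho$, then all other edges are below $v$, so $f=e$. In this case $f\notin\cM$, so $a=\rho$, and $\cM+e$ is an embedding of $\cD^+$ in $\cN''=\cN$.

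Otherwise, $u$ is a tree vertex. Obtain $\cN''$ by deleting $e$, suppressing $u$, subdividing $f$ with a vertex $u'$, and adding $(u',v)$. (If $f$ is incident with $u$, we subdivide the edge created by the suppression.) By the claim, this is an $\SNPR^\pm$, and by $(\ast)$ the embedding $\cM$ carries over to $\cN''$. Adding to it the edge $(u',v)$, and also $(\rho,u')$ if $a=\rho$, gives an embedding of $\cD^+$.
\end{proof}

\begin{lemma}\label{l:upper}
If $\cN$ and $\cN'$ are tree-child networks on $X$, then $d_\tc(\cN,\cN')\le m_\tc(\cN,\cN')$.
\end{lemma}

\begin{proof}
Let $\cD$ be an agreement tree-child digraph for $\cN$ and $\cN'$. If $r(\cN)>r(\cD)$, then an embedding of $\cD$ in $\cN$ misses some reticulation edge $e$. The tail of $e$ is also the tail of a tree edge, so it is a tree vertex, and we can delete $e$ by an $\SNPR^-$. The new network displays $\cD$ by $(\ast)$. It is tree-child by Lemma~\ref{l:tidy} applied to $\cN-e$ (see also~\cite[Lemma 7]{doecker21}). Hence $r(\cN)-r(\cD)$ such operations turn $\cN$ into a completion of $\cD$, and likewise for $\cN'$. By Lemma~\ref{l:attach},
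$$d_\tc(\cN,\cN')\le\big(r(\cN)-r(\cD)\big)+2s(\cD)+\big(r(\cN')-r(\cD)\big).$$
By Proposition~\ref{p:formula}, the right-hand side is the sum of the two cut sizes of $\cD$.
\end{proof}

We now turn to the lower bound.

\begin{lemma}\label{l:lower}
Let $\sigma=(\cN_0,\cN_1,\ldots,\cN_t)$ be any SNPR sequence from a tree-child network $\cN$ to a tree-child network $\cN'$. Then
$$m_\tc(\cN,\cN')\le 2w(\sigma)-|r(\cN)-r(\cN')|.$$
\end{lemma}

\begin{proof}
Reversing $\sigma$ if necessary, assume that $r(\cN)\le r(\cN')$. Then
$$t^+-t^-=\chi(\cN)-\chi(\cN')=|r(\cN)-r(\cN')|.$$
Starting with $\cD_0=\cN$, we construct tree-child digraphs $\cD_i$ that are displayed by both $\cN$ and $\cN_i$. Fix an embedding $\cM$ of $\cD_{i-1}$ in $\cN_{i-1}$. If the $i$-th operation deletes no edge of $\cM$, let $\cD_i=\cD_{i-1}$. Otherwise, it deletes an edge $e$ of some path $\cM_g$, and so $\cN_{i-1}-e$ displays $\cD_{i-1}-g$. In this case, let $\cD_i$ be the digraph that Lemma~\ref{l:cut} provides for $\cD_{i-1}$ and $g$. In both cases, $\cN$ displays $\cD_i$ by transitivity. So does $\cN_i$, by $(\ast)$, because the rest of the operation only suppresses vertices, subdivides edges, and adds an edge.

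An $\SNPR^+$ deletes no edge, so $\chi(\cD_t)\le\chi(\cN)+2(t^\pm+t^-)$. By~\eqref{eq:m},
\begin{align*}
m_\tc(\cN,\cN')&\le 4(t^\pm+t^-)+\chi(\cN)-\chi(\cN')\\
&=4t^\pm+3t^-+t^+\\
&=2w(\sigma)-(t^+-t^-).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:main} and~\ref{t:strong}]
By definition, $d(\cN,\cN')\le d_\tc(\cN,\cN')$. Together with Lemmas~\ref{l:upper} and~\ref{l:lower}, this gives Theorem~\ref{t:strong}, which contains Theorem~\ref{t:main}.
\end{proof}

Kelk et al.~\cite[Section 6]{kelk25} also showed that neither constant in Theorem~\ref{t:main} can be improved. For completeness, we give short proofs of this too. For the upper bound they take two trees. One tree is enough, in line with the unweighted result of~\cite{klawitter19b}.

\begin{proposition}\label{p:tree}
If $\cN$ is a phylogenetic tree and $\cN'$ is a tree-child network on $X$, then $d_\tc(\cN,\cN')=m_\tc(\cN,\cN')$.
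\end{proposition}

\begin{proof}
In the proof of Lemma~\ref{l:lower}, no $\cD_i$ has a reticulation. So $\cD_{i-1}-g$ is always tree-child, and each use of Lemma~\ref{l:cut} increases $\chi$ by only one. The final estimate becomes $m_\tc(\cN,\cN')\le 2(t^\pm+t^-)+t^+-t^-=w(\sigma)$. Lemma~\ref{l:upper} gives the reverse inequality.
\end{proof}

For the lower bound, we use a variant of their example, in which leaves are shifted from one reticulation to the next.

\begin{proposition}\label{p:sharp}
For every $\ell\ge2$, there are tree-child networks $\cN$ and $\cN'$ on $2\ell+1$ leaves with $d_\tc(\cN,\cN')\le2\ell+2$ and $m_\tc(\cN,\cN')\ge4\ell-4$.
\end{proposition}

\begin{proof}
Take a phylogenetic tree with leaves $p_1,\ldots,p_\ell$ in which the child $z$ of $\rho$ separates the odd indices from the even ones. For each $i$, add vertices $q_i$ and $h_i$, leaves $a_i$ and $x_i$, and edges
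$$(p_i,q_i),\quad(p_i,h_i),\quad(q_i,h_i),\quad(q_i,a_i),\quad(h_i,x_i).$$
Obtain $\cN$ by subdividing $(\rho,z)$ with a vertex $y$ and adding an edge from $y$ to a new leaf $x_0$. For $i=0,1,\ldots,\ell-1$ in turn, prune $x_i$ and regraft it onto the edge into $x_{i+1}$. Then prune $x_\ell$ and regraft it onto the edge out of $\rho$. All these networks are tree-child. The last one, $\cN'$, is $\cN$ with each $x_i$ replaced by $x_{i-1}$, where indices are taken modulo $\ell+1$. Hence $d_\tc(\cN,\cN')\le2\ell+2$.

Embed an agreement tree-child digraph $\cD$ in $\cN$. If $p_i$ or $q_i$ is a vertex of $\cD$, then it is an ancestor of both $a_i$ and $x_i$ in $\cD$. For $p_i$, this holds because otherwise its two outgoing edges in $\cD$ would both end at $h_i$. In $\cN'$, the only unlabelled vertices that can be common ancestors of $a_i$ and $x_i$ are $y$ and $z$. So at most two of the $2\ell$ vertices $p_i$ and $q_i$ belong to $\cD$. Each of the others has out-degree one in an extension, and so the cut size of $\cD$ in $\cN$ is at least $2\ell-2$. By Proposition~\ref{p:formula}, the cut size in $\cN'$ is the same.
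\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Kelk et al.~\cite[Section 7]{kelk25} asked whether the cut size of a given phylogenetic digraph of a network can be computed efficiently. By Proposition~\ref{p:formula}, it is enough to count vertices and edges, and no embedding has to be found. The same formula shows that $m_\tc$ could be defined without extensions: an optimal agreement tree-child digraph is one that minimises the number of sources minus the number of reticulations.

Klawitter and Linz~\cite{klawitter19b} studied, for unweighted SNPR, whether distances change when the intermediate networks are confined to a class. For the weights used here, Theorem~\ref{t:strong} gives
$$d_\tc(\cN,\cN')\le 2d(\cN,\cN')-|r(\cN)-r(\cN')|.$$
Thus staying within the class of tree-child networks costs at most a factor of two. We do not know whether this factor can be reduced.

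\end{document}
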